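\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{statement}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Inf}{\mathcal{I}}
\newcommand{\Sec}{\mathbb{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ent}{\mathrm{ent}}

\title{Secondary entropy and the dynamics of metrics for $K$-automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Vershik defined the secondary entropy of a stationary process as the growth
of the $\eps$-entropy of the conditional distributions of the future given
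the past. He asked which growth rates occur, and conjectured that the growth
is an isomorphism invariant of $K$-automorphisms. We prove that, for an
ergodic automorphism of finite entropy, it is independent of the generator
if and only if the automorphism is the product of a Bernoulli shift and a
system of zero entropy. Thus the conjecture fails for every non-Bernoulli
$K$-automorphism of finite entropy. Using consecutive averages of an
admissible metric, we define a reduced secondary entropy which is an
invariant. It equals the scaling entropy for systems of zero entropy,
vanishes for Bernoulli shifts, and tends to infinity for all other
$K$-automorphisms of finite entropy. Every unbounded, sublinear,
nondecreasing subadditive sequence is the reduced secondary entropy of a
$K$-automorphism, and is also the minimum of Vershik's secondary entropy
over the generators of this automorphism.
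\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the positive entropy case of Vershik's program, which
looks for invariants of measure-preserving transformations in the asymptotic
geometry of metrics. Let $T$ be an automorphism of a Lebesgue space
$(X,\mu)$. Take an admissible metric $\rho$, that is, a measurable metric
which is separable on a set of full measure, and form its averages
$$\rho_n^{av}(x,y)=\frac1n\sum_{t=0}^{n-1}\rho(T^tx,T^ty).$$
The growth of the $\eps$-entropy of $(X,\mu,\rho_n^{av})$ is the scaling
entropy of $T$. Vershik, Zatitskiy and Petrov \cite{VZP} proved that it is
bounded exactly when the spectrum is discrete (see also \cite{Fer}). Later
it was shown that it does not depend on $\rho$ \cite{Z1}, and that the
scaling sequences which occur are, up to equivalence, the nondecreasing
subadditive ones \cite{PZ,Z2}.

For every automorphism of positive entropy the scaling entropy is linear.
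The authors of \cite{VZP} therefore asked how the averaged metrics of a
Bernoulli shift differ from those of a non-Bernoulli $K$-automorphism, and
suggested that one has to look at several consecutive metrics. The survey
\cite[\S1.2.4]{VVZ} still lists the search for such invariants of
$K$-automorphisms as unresolved. It points to one candidate, the
{\it secondary entropy} introduced in \cite{V00}.

The secondary entropy is defined for a stationary process with finitely many
states. Each past determines a conditional distribution of the next $n$
symbols, and these distributions form a metric measure space under
Ornstein's distance $\bar d$. The process is Bernoulli exactly when this
space shrinks to a point. In general one takes the growth of its
$\eps$-entropy. In \cite[\S4]{V06} Vershik asked which asymptotics can
appear, and conjectured that the secondary entropy is a metric invariant of
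$K$-automorphisms.

We obtain three results, for ergodic automorphisms of finite entropy. The
first one decides the conjecture for each automorphism separately: {\it the
secondary entropy is the same for all finite generators if and only if the
automorphism is the direct product of a Bernoulli shift and an automorphism
of zero entropy}. So the conjecture fails for every non-Bernoulli
$K$-automorphism. The reason is that a generator may disclose a small factor
of the system in advance.

The second result removes this defect. We approximate orbits by a stationary
process in the metrics averaged over consecutive intervals of length $n$, and
minimize the information that the past of the process carries about its
present. We call the result the {\it reduced secondary entropy}. It does not
depend on the metric, it is a lower bound for the secondary entropy of every
generator, and for automorphisms of zero entropy it is the scaling entropy.
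{\it Among $K$-automorphisms it vanishes for Bernoulli shifts and tends to
infinity for all others.} This answers the question of \cite{VZP}.

The third result concerns the possible asymptotics: {\it every unbounded
nondecreasing subadditive sequence which is $o(n)$ is the reduced secondary
entropy of a $K$-automorphism, and is also the smallest secondary entropy of
its generators}. Thus the whole scale of scaling sequences between discrete
spectrum and positive entropy occurs again among the $K$-automorphisms of
any given entropy. In particular, there is no gap above the Bernoulli shifts.

Uncountable families of non-isomorphic $K$-automorphisms of equal entropy go
back to Ornstein and Shields \cite{OS}, and by \cite{GK} one cannot hope for
a complete classification. The closest earlier work on invariants is due to
Austin \cite{A1}. The idea of making the information between past and future
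robust under Hamming errors is his. He realized it through covering numbers
for pairs of metrics, and recovered the entropy of the scenery from a random
walk in random scenery, where the relevant growth is $\sqrt n$. For a fixed
mixing process, it is classical that finite information between the whole
past and the whole future implies the weak Bernoulli property \cite{Br}. That
theorem does not apply to our approximating processes, which change with $n$.

The first chapter contains the definitions, the invariance theorem and two
lemmas on information. In the second chapter we prove the criterion which
gives the first two results. It relies on Thouvenot's relative theory and on
Austin's weak Pinsker theorem. The third chapter contains the construction of
$K$-automorphisms and some open questions.

\section{Secondary entropy of processes and of averaged metrics}

\subsection{Notation and known facts}

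Logarithms are natural, and all semimetrics are bounded by $1$. A finite
partition is regarded as a map $\xi$ from $X$ to a finite set $A$. We write
$\xi_t=\xi\circ T^t$, $\xi_F=(\xi_t)_{t\in F}$, $\xi^n=\xi_{[0,n)}$, and we
denote by $\xi^-$ the $\sigma$-algebra generated by $\xi_t$, $t<0$. A factor
is an invariant $\sigma$-algebra $\G$, and $h(\G)$ is its entropy. The Pinsker
factor is denoted by $\Pi$. It contains the tail $\sigma$-algebra of every
finite partition and equals that of every finite generator.

The symbols $H$ and $I$ stand for the entropy and the mutual information of
random variables, and $\Law(Z\mid\F)$ is a conditional distribution. For
measures we use the Shannon entropy $\ent$, the relative entropy $\KL$, and
the total variation distance $\|\cdot\|$, normalized to be at most $1$. We
will use the elementary bound
\begin{equation}\label{logplus}
\int\log^+\frac{d\lambda}{d\nu}\,d\lambda\le \KL(\lambda\|\nu)+1.
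\end{equation}

Let $d$ be the normalized Hamming distance between words, and let $\bar d$ be
the corresponding Kantorovich distance between measures. For random measures
put $\D(\lambda,\nu)=\E\,\bar d(\lambda,\nu)$. The following properties are
standard.
\begin{itemize}
\item[(K1)] (Convexity.) If $\F\subset\F'$ and $\nu$ is $\F$-measurable, then
$\D(\Law(Z\mid\F),\nu)\le\D(\Law(Z\mid\F'),\nu)$.
\item[(K2)] If words are cut into blocks of equal length, the distance
between two measures is at least the average distance between their block
marginals. For products over the blocks there is equality.
\item[(K3)] (Coupling block after block.) For blocks $Z_1,\dots,Z_m$ of equal
length,
$$\bar d\Big(\Law(Z_1,\dots,Z_m),\bigotimes_j\nu_j\Big)\le
\frac1m\sum_j\D\big(\Law(Z_j\mid Z_1,\dots,Z_{j-1}),\nu_j\big).$$
\end{itemize}
The total correlation of a measure $\tau$ on $\Sigma^m$ with marginals
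$\tau_j$ is $\TC(\tau)=\KL(\tau\|\bigotimes\tau_j)$. It is the minimum of
$\KL(\tau\|\cdot)$ over product measures. By (K3) and Pinsker's inequality we
have Marton's inequality \cite{Mar}:
\begin{equation}\label{marton}
\bar d\Big(\tau,\bigotimes\tau_j\Big)\le\sqrt{\TC(\tau)/2m}.
\end{equation}

We say that $T$ {\it splits over} a factor $\G$ if it is the direct product
of $\G$ and a Bernoulli shift, possibly trivial. In this case $\Pi\subset\G$.
Put
$$b_n(\xi,\G)=\D\big(\Law(\xi^n\mid\xi^-\vee\G),\Law(\xi^n\mid\G)\big).$$
We need three theorems about an ergodic automorphism $T$ of finite entropy.
\begin{itemize}
\item[(T)] (Thouvenot \cite{Th}, Rahe \cite{Ra}; see also \cite{Kie}.) If $T$
splits over $\G$, then $b_n(\xi,\G)\to0$ for every finite partition $\xi$.
Conversely, if $b_n(\xi,\G)\to0$ for a finite generator $\xi$, then $T$
splits over $\G$.
\item[(A)] (Austin \cite{A2}.) $T$ splits over factors of arbitrarily small
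entropy.
\item[(G)] (Krieger's theorem in the form of Denker \cite{De}.) If $T$ is
aperiodic and $h(T)<\ent(p)$ for a finite probability vector $p$, then $T$
has generators with distribution arbitrarily close to $p$.
\end{itemize}

For nonnegative functions of $(n,\eps)$ we write $\Phi\preceq\Psi$ if for
every $\eps>0$ there are $\delta>0$ and $C$ such that
$\Phi(n,\eps)\le C(1+\Psi(n,\delta))$ for all $n$. We write $\Phi\asymp\Psi$
if both $\Phi\preceq\Psi$ and $\Psi\preceq\Phi$. A sequence is regarded as a
function which does not depend on $\eps$. Recall that $\mathbb H_\eps(\rho)$
is the logarithm of the least number of sets of $\rho$-diameter less than
$\eps$ which cover $X$ up to measure less than $\eps$. The scaling entropy is
the $\asymp$-class of $\mathbb H_\eps(\rho_n^{av})$.

\subsection{Vershik's secondary entropy}

\begin{definition}
For a finite partition $\xi$ and a $\sigma$-algebra $\F$ put
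$$V_{\xi|\F}(n,\eps)=\inf\big\{H(\nu)\colon
\D(\Law(\xi^n\mid\F),\nu)<\eps\big\}.$$
Here $\nu$ is a random measure on $A^n$ with finitely many possible values,
defined on an extension of $(X,\mu)$, and $H(\nu)$ is its entropy as a random
variable. The \emph{secondary entropy} of the process $\xi$ is
$V_\xi=V_{\xi|\xi^-}$.
\end{definition}

This is the definition of \cite{V06}, with the transportation plan written as
a pair of random variables. A generator enters it twice, through the words
and through the past. The first dependence is harmless.

\begin{lemma}\label{code}
Let $\xi$ be a finite generator and $\eta$ a finite partition. For every
$\eps>0$ there is $\delta>0$ such that
$V_{\eta|\F}(n,\eps)\le V_{\xi|\F}(n,\delta)$ for all large $n$ and all $\F$.
\end{lemma}

\begin{proof}
Given $\gamma>0$, choose $\ell$ such that $\eta$ agrees with a function of
$\xi_{[-\ell,\ell]}$ outside a set of measure $\gamma$. Sliding this function
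along a word, and writing a fixed symbol at the $2\ell$ end positions, we get
a $(2\ell+1)$-Lipschitz map $\Phi$ on words with
\begin{equation}\label{slide}
\E\,d(\Phi(\xi^n),\eta^n)\le\gamma+2\ell/n.
\end{equation}
If $\nu$ is within $\delta$ of $\Law(\xi^n\mid\F)$, then its image under
$\Phi$ is within $(2\ell+1)\delta+\gamma+2\ell/n$ of $\Law(\eta^n\mid\F)$.
\end{proof}

\subsection{The reduced secondary entropy and its invariance}

\begin{definition}
Let $\rho$ be an admissible semimetric. A \emph{$(\rho,n,\eps)$-model} is a
process $Y=(Y_j)_{j\in\mathbb Z}$ with finitely many states, defined jointly
with a point $x$ of distribution $\mu$, such that the sequence
$(T^{jn}x,Y_j)$ is stationary and
$$\E\,\rho_n^{av}(x,x')<\eps,$$
where $x'$ is a conditionally independent copy of $x$ given $Y_0$. Put
$$\Inf(Y)=I(Y_0;Y_{-1},Y_{-2},\dots),\qquad
\Inf(Y\mid\Pi)=I(Y_0;Y_{-1},Y_{-2},\dots\mid\Pi).$$
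The infima of these quantities over all $(\rho,n,\eps)$-models are denoted by
$S_\rho(n,\eps)$ and $S^\Pi_\rho(n,\eps)$. We call $S_\rho$ the
\emph{reduced secondary entropy}.
\end{definition}

Thus $Y_j$ locates $x$, up to $\eps$, in the metric averaged over the interval
$[jn,(j+1)n)$. We identify a partition $\xi$ with its block semimetric, whose
average is $d(\xi^n(x),\xi^n(x'))$.

Let $h(Y)$ be the entropy rate of $Y$, so that $\Inf(Y)=H(Y_0)-h(Y)$. For a
factor $\G$ of $T$, the Abramov--Rokhlin formula gives
$h(Y)\le nh(\G)+h(Y\mid\G)$. Since $h(Y\mid\G)\le H(Y_0\mid\G)$, we obtain
\begin{equation}\label{factor}
\Inf(Y)\ge I(Y_0;\G)-nh(\G).
\end{equation}
We also see that $h(Y\mid\Pi)=h(Y)$. Hence
$\Inf(Y\mid\Pi)=H(Y_0\mid\Pi)-h(Y)$, and $S^\Pi_\rho\le S_\rho$.

\begin{lemma}\label{change}
Let $\rho$ be an admissible metric or a finite generator, and let $\rho'$ be
an admissible semimetric. For every $\eps>0$ there is $\delta>0$ such that,
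for all large $n$, every $(\rho,n,\delta)$-model is a $(\rho',n,\eps)$-model.
\end{lemma}

\begin{proof}
Put $\gamma=\eps/5$. Take a finite partition $\eta$ with one part of measure
less than $\gamma$ and all other parts of $\rho'$-diameter less than $\gamma$.
Both $x$ and $x'$ have distribution $\mu$, so
\begin{equation}\label{part}
\E\,(\rho')_n^{av}(x,x')\le\E\,d(\eta^n(x),\eta^n(x'))+2\gamma.
\end{equation}
If $\rho$ is an admissible metric, then $\mu$ is a Radon measure for $\rho$
(see \cite[\S2.1]{VVZ}). The parts of $\eta$ therefore contain compact sets
of total measure at least $1-\gamma$, whose mutual distances are at least
some $r>0$. The expectation on the right of \eqref{part} is then at most
$2\gamma+\delta/r$. If $\rho$ is a finite generator, then by \eqref{slide}
this expectation is at most $2\gamma+4\ell/n+(2\ell+1)\delta$.
\end{proof}

\begin{theorem}\label{inv}
The $\asymp$-class $\Sec_T$ of $S_\rho$ is the same for all admissible
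metrics and all finite generators $\rho$. It has the following properties.
\begin{itemize}
\item[\rm1)] If $T'$ is a factor of $T$, then $\Sec_{T'}\preceq\Sec_T$. Also,
$\Sec_{T_1\times T_2}\asymp\Sec_{T_1}+\Sec_{T_2}$.
\item[\rm2)] $S_\rho(n,\eps)=o(n)$ for every $\eps>0$.
\item[\rm3)] If $h(T)=0$, then $S_\rho\asymp\mathbb H_\eps(\rho_n^{av})$. Thus
$\Sec_T$ is the scaling entropy.
\item[\rm4)] $S_\xi(n,2\eps)\le V_\xi(n,\eps)$ for every finite partition
$\xi$. Thus $\Sec_T\preceq V_\xi$ for every finite generator.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{part}, the consecutive $n$-blocks of a suitable partition $\eta$
form a $(\rho,n,\eps)$-model for all $n$. For this model
$\Inf(Y)=H(\eta^n)-nh(T,\eta)$. This shows that $S_\rho$ is finite and
proves~2). The independence of $\rho$ now follows from Lemma~\ref{change}.

1) A metric on a factor lifts to an admissible semimetric on $X$, and a model
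for the lift is a model for the factor. So Lemma~\ref{change} applies again.
For the upper bound on a product, take the mean of two metrics and a pair of
independent models.

3) The partition from the definition of $\mathbb H_\eps(\rho_n^{av})$,
including its exceptional set, generates under $T^n$ a $(\rho,n,2\eps)$-model.
For this model $\Inf(Y)\le\mathbb H_\eps(\rho_n^{av})+\log2$.

Conversely, let $Y$ be a $(\rho,n,\delta^2)$-model and put
$L=(\Inf(Y)+1)/\delta$. By \eqref{factor}, $I(x;x')\le I(x;Y_0)\le\Inf(Y)$.
Let $f$ be the density of $(x,x')$ with respect to $\mu\times\mu$. By
\eqref{logplus} and Markov's inequality, the event
$\{f\le e^L,\ \rho_n^{av}<\delta\}$ has probability at least $1-2\delta$. So
for all $x$ outside a set of measure $4\delta$ its conditional probability is
at least $1/2$, and the $\delta$-ball around such an $x$ has measure at least
$e^{-L}/2$. A maximal $2\delta$-separated set of such points has at most
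$2e^L$ elements. Hence $\mathbb H_{5\delta}(\rho_n^{av})\le L+\log2$.

4) Let $\lambda=\Law(\xi^n\mid\xi^-)$ and $\D(\lambda,\nu)<\eps$. Put
$\lambda_j=\lambda\circ T^{jn}$. Using fresh independent randomness for each
$j$, draw $\nu_j$ given $\lambda_j$ so that $(\lambda_j,\nu_j)$ is
distributed as $(\lambda,\nu)$. Then draw a word $Y_j$ from an optimal
coupling of $\lambda_j$ and $\nu_j$, conditioned on its first coordinate
being $\xi^n(T^{jn}x)$.

Given $\xi^-$, $\nu_0$ and $Y_{-1},Y_{-2},\dots$, the word $\xi^n$ has
distribution $\lambda$, so $Y_0$ has distribution $\nu_0$. Therefore
$\Inf(Y)\le I(Y_0;\nu_0)\le H(\nu)$. Also $\E\,d(\xi^n,Y_0)<\eps$, so $Y$ is a
$(\xi,n,2\eps)$-model.
\end{proof}

\subsection{Two lemmas on information}

The first lemma says that, over the Pinsker factor, a small amount of
information does not change local statistics.

\begin{lemma}\label{local}
For every finite partition $\eta$ and $\gamma>0$ there is $\delta>0$ with the
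following property. If $J\subset\mathbb Z$ is finite and $w$ is a random
variable with $I(\eta_J;w\mid\Pi)\le\delta|J|$, then
$$\frac1{|J|}\sum_{t\in J}
\E\,\big\|\Law(\eta_t\mid w,\Pi)-\Law(\eta_t\mid\Pi)\big\|\le\gamma.$$
\end{lemma}

\begin{proof}
We have $h(T^L,\eta\mid\Pi)=h(T^L,\eta)\ge H(\eta\mid\eta_{(-\infty,-L]})$.
The tail of $\eta$ lies in $\Pi$, so for some $L$ this is at least
$H(\eta\mid\Pi)-\gamma^2$. If $J'$ is the intersection of $J$ with a residue
class modulo $L$, then $H(\eta_{J'}\mid\Pi)\ge|J'|(H(\eta\mid\Pi)-\gamma^2)$.
Hence
$$\sum_{t\in J'}I(\eta_t;w\mid\Pi)\le
|J'|H(\eta\mid\Pi)-H(\eta_{J'}\mid w,\Pi)\le\gamma^2|J'|+\delta|J|.$$
Take $\delta=\gamma^2/L$, sum over the residue classes, and apply Pinsker's
inequality.
\end{proof}

The second lemma matches a fixed proportion of the coordinates of two random
vectors. It is essential that this proportion does not depend on the
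alphabet. The proof begins with the known device of reducing correlations by
conditioning on a random set of coordinates; see \cite{RT} and \cite{A2}.

\begin{lemma}\label{match}
For every $K>0$ there are $p>0$ and $m_0$ with the following property. Let
$m\ge m_0$, let $G\subset\Sigma$ be finite sets, and let $\tau,\tau'$ be
measures on $\Sigma^m$ which depend on a random parameter $u$ with finitely
many values. Assume that
$$\E\,\TC(\tau)\le Km,\qquad\E\,\TC(\tau')\le Km,\qquad
\frac1m\sum_j\E\sum_{y\in G}\min(\tau_j(y),\tau'_j(y))\ge\frac14.$$
Then there are vectors $Y,Y'$ whose distributions given $u$ are $\tau,\tau'$
and for which $\E\,\#\{j\colon Y_j=Y'_j\in G\}\ge pm$.
\end{lemma}

\begin{proof}
Put $\Lambda=e^{16(4K+1)}$ and $\alpha=1/(128\Lambda)$. Choose an integer $R$
with $2\sqrt{2K/R}\le\alpha/2$. Put $m_0=2R$ and $\ell=\lfloor m/2R\rfloor$.

For $0\le t<m$ let $\phi(t)$ be the average of
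$I(Y_j;Y_Q\mid u)+I(Y'_j;Y'_Q\mid u)$ over all sets $Q$ of $t$ indices and all
$j\notin Q$. The function $\phi$ is nondecreasing, and
$\sum_t\phi(t)\le2Km$ by the chain rule. Hence $\phi(R\ell)\le4K$, and some
$s\in\{0,\ell,\dots,(R-1)\ell\}$ satisfies
$$\phi(s)\le4K,\qquad\phi(s+\ell)-\phi(s)\le4K/R.$$

Choose disjoint sets $Q,M$ of sizes $s,\ell$ uniformly at random. Given
$u,Q,M$, sample $Y_Q$ and $Y'_Q$ independently. Let $\lambda$ and $\lambda'$ be
the resulting conditional distributions of $Y_M$ and $Y'_M$. By the chain
rule,
$$\E\,(\TC(\lambda)+\TC(\lambda'))=\sum_{t=s}^{s+\ell-1}(\phi(t)-\phi(s))
\le4K\ell/R.$$
By \eqref{marton}, each of $\lambda,\lambda'$ is at mean distance at most
$\sqrt{2K/R}$ from the product of its marginals. Couple each of them optimally
with this product, and couple the two products maximally in each coordinate.
In the resulting coupling of $Y_M$ and $Y'_M$, the expected proportion of
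$j\in M$ with $Y_j=Y_j'\in G$ is at least $\Omega-\alpha/2$, where
$$\Omega=\E\sum_{y\in G}\min(\lambda_j(y),\lambda'_j(y))$$
and $j$ is uniform in $M$.

To estimate $\Omega$, let $\tilde\lambda_j(y)=\lambda_j(y)$ if
$\lambda_j(y)\le\Lambda\tau_j(y)$, and $\tilde\lambda_j(y)=0$ otherwise. Let
$g$ be the mean of $\tilde\lambda_j$ over $Y_Q$. Then $g\le\tau_j$, and
\eqref{logplus} gives
$$\E\sum_y(\tau_j-g)\le\frac{\phi(s)+1}{\log\Lambda}\le\frac1{16}.$$
Define $\tilde\lambda'_j$ and $g'$ in the same way. The index $j$ is uniform
among all $m$ indices, so $\E\sum_G\min(g,g')\ge1/4-2/16=1/8$. Now
$\min(\lambda_j,\lambda'_j)\ge
\tilde\lambda_j\tilde\lambda_j'/(\Lambda(\tau_j+\tau_j'))$, with $0/0=0$. The
independence of $Y_Q,Y'_Q$ and the Cauchy--Schwarz inequality give
$$\Omega\ge\frac1\Lambda\,\E\sum_G\frac{gg'}{\tau_j+\tau'_j}\ge
\frac1{2\Lambda}\Big(\E\sum_G\min(g,g')\Big)^2\ge\alpha.$$
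Sample the remaining coordinates of each vector from their conditional
distribution. Since $\ell\ge m/4R$, we may take $p=\alpha/8R$.
\end{proof}

\section{Secondary entropy and the strong Pinsker property}

\subsection{The statement of the criterion}

An automorphism has the {\it strong Pinsker property} if it is the direct
product of an automorphism of zero entropy and a Bernoulli shift, either of
which may be trivial. Equivalently, it splits over $\Pi$.

\begin{theorem}\label{main}
For an ergodic automorphism $T$ of finite entropy, the following conditions
are equivalent:
\begin{itemize}
\item[\rm1)] $T$ has the strong Pinsker property.
\item[\rm2)] $V_\xi\asymp V_\eta$ for any two finite generators $\xi,\eta$.
\item[\rm3)] For some (and hence any) admissible metric $\rho$ and every
$\eps>0$,
$$\liminf_{n\to\infty}S_\rho^\Pi(n,\eps)<\infty.$$
\end{itemize}
If they hold, then $V_\xi\asymp\Sec_T$, and this class is the scaling entropy
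of $\Pi$.
\end{theorem}

For a $K$-automorphism the factor $\Pi$ is trivial, and for an independent
generator $\beta$ we have $S_\beta=0$. Together with Lemma~\ref{change}, this
gives the following dichotomy.

\begin{corollary}\label{dich}
Let $T$ be a $K$-automorphism of finite entropy and $\rho$ an admissible
metric. If $T$ is Bernoulli, then for every $\eps>0$ we have
$S_\rho(n,\eps)=0$ for all large $n$. Otherwise $S_\rho(n,\eps)\to\infty$ for
all small $\eps$, and Vershik's secondary entropy of $T$ depends on the
generator.
\end{corollary}

\begin{remark}
Since $S_\rho^\Pi\le S_\rho$, Theorem~\ref{main} and the discreteness
criterion of \cite{VZP} show that, for $T$ as in the theorem, $\Sec_T$ is
bounded exactly when $T$ is the product of a Bernoulli shift and an
automorphism with discrete spectrum.
\end{remark}

\subsection{Proof of the implications $1)\Rightarrow2)$ and $1)\Rightarrow3)$}

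Let $T$ split over $\Pi$. For a finite generator $\xi$ we have
$\Pi\subset\xi^-$, so (T) gives
$\D(\Law(\xi^n\mid\xi^-),\Law(\xi^n\mid\Pi))\to0$. Therefore
$V_\xi\asymp V_{\xi|\Pi}$. By Lemma~\ref{code}, the latter class does not
depend on $\xi$. This proves~2).

Now take $\xi=(\zeta,\beta)$, where $\zeta$ is a finite generator of $\Pi$ and
$\beta$ is a finite independent generator of the Bernoulli complement. The
$n$-blocks of $\xi$ form a model with $\Inf(Y\mid\Pi)=0$, and
Lemma~\ref{change} gives~3). Moreover,
$\Law(\xi^n\mid\xi^-)=\delta_{\zeta^n}\otimes\Law(\beta^n)$. Hence $V_\xi$ is
dominated by the $\eps$-entropy of the averages of $\zeta$, which is
equivalent to $\Sec_\Pi$. By Theorem~\ref{inv},
$V_\xi\preceq\Sec_\Pi\preceq\Sec_T\preceq V_\xi$. This proves the last
assertion of Theorem~\ref{main}.

\subsection{Proof of the implication $2)\Rightarrow1)$}

We prove a more precise statement.

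\begin{statement}\label{flex}
Assume that $T$ does not have the strong Pinsker property. Then there is
$\eps_0>0$ with the following property. For every infinite set
$\mathcal N\subset\mathbb N$ and every sequence $a_n=o(n)$, there are a finite
generator $\eta$ and numbers $n_1<n_2<\dots$ in $\mathcal N$ such that
$$V_\eta(n_i,\eps_0)\ge a_{n_i},\qquad
V_\eta(n_i,\eps)=o(n_i)\quad\text{for every }\eps>0.$$
\end{statement}

To deduce the implication, apply the proposition once to get $\eta$ and
$(n_i)$. By a diagonal argument, choose $a_n=o(n)$ such that
$a_{n_i}/(1+V_\eta(n_i,\eps))\to\infty$ for every $\eps>0$. Apply the
proposition again, with this sequence and $\mathcal N=\{n_i\}$. The new
generator $\eta'$ does not satisfy $V_{\eta'}\preceq V_\eta$.

We turn to the proof of the proposition. Fix a finite generator $\xi$. By (T)
there is $c>0$ with $\limsup_n b_n(\xi,\Pi)>3c$. Applying (A) repeatedly, we
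find factors $\G_1\supset\G_2\supset\dots$ over which $T$ splits and for which
$h(\G_k)\to0$. Their entropies are positive, because $T$ does not have the
strong Pinsker property.

We will twice use the following consequence of (K1)--(K3). Let $\G$ be a
factor, let $\eta$ be a finite partition refining $\xi$, and let
$\G\subset\F\subset\eta^-\vee\G$. If random measures $\kappa_j$ satisfy
$\D(\kappa_j,\Law(\xi_{[jL,(j+1)L)}\mid\G))\le\gamma$, then
\begin{equation}\label{blocks}
\D\Big(\Law(\xi^n\mid\F),\bigotimes_{0\le j<\lfloor n/L\rfloor}\kappa_j\Big)
\le b_L(\eta,\G)+\gamma+L/n.
\end{equation}
Here the product is padded to length $n$ with a fixed word. Indeed, the
$\sigma$-algebra generated by $\F$ and $\xi_{[0,jL)}$ lies between $\G$ and
$\eta_{(-\infty,jL)}\vee\G$.

\begin{lemma}\label{linear}
For $\G=\G_k$ and every $\eps>0$,
$$\liminf_{n\to\infty}\frac{V_{\xi|\G}(n,c)}n>0,\qquad
\limsup_{n\to\infty}\frac{V_{\xi|\G}(n,\eps)}n\le h(\G).$$
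\end{lemma}

\begin{proof}
Choose $L$ with $b_L(\xi,\G)<\eps/3$. Choose a $\G$-measurable random measure
$\kappa$ with finitely many values which is within $\eps/3$ of
$\Law(\xi^L\mid\G)$. Apply \eqref{blocks} with $\eta=\xi$, $\F=\G$ and
$\kappa_j=\kappa\circ T^{jL}$. The product is a function of
$(\kappa\circ T^t)_{0\le t<n}$, so its entropy is at most $n(h(\G)+o(1))$.
This proves the upper bound.

For the lower bound, (K1) and the triangle inequality give
$$b_L(\xi,\Pi)\le b_L(\xi,\G)+\D\big(\Law(\xi^L\mid\G),\Law(\xi^L\mid\Pi)\big).$$
So we can fix $L$ for which the last term exceeds $3c$. Put
$\lambda=\Law(\xi^n\mid\G)$. Suppose that, along some sequence of $n$, there
are $\nu$ with $\D(\lambda,\nu)<c$ and $H(\nu)=o(n)$. We may take $\nu$
conditionally independent of $x$ given $\lambda$, so that
$\lambda=\Law(\xi^n\mid\G,\nu)$.

By (K1), the measure $\lambda^*=\Law(\xi^n\mid\Pi,\nu)$ is within $c$ of $\nu$,
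and hence within $2c$ of $\lambda$. By (K2), the marginals of $\lambda$ and
$\lambda^*$ on consecutive $L$-blocks are at average distance at most
$2c+o(1)$. By Lemma~\ref{local} applied to $\xi^L$, the marginals of
$\lambda^*$ are at average distance $o(1)$ from those of
$\Law(\xi^n\mid\Pi)$. By stationarity, this contradicts the choice of $L$.
\end{proof}

Next we construct a generator which discloses the factors $\G_k$ in advance.
Writing information about distant times on sets of small measure is an idea
of Ornstein and Weiss \cite{OW}.

\begin{lemma}\label{announce}
For every infinite set $\mathcal N$ and any numbers $t_k$, there are a finite
partition $\eta$ refining $\xi$ and increasing sequences $k_i$ and
$n_i\in\mathcal N$ such that $n_i\ge t_{k_i}$ and
$$\D\big(\Law(\xi^{n_i}\mid\eta^-),\Law(\xi^{n_i}\mid\G_{k_i})\big)\le10/i.$$
\end{lemma}

\begin{proof}
We take $\eta=(\xi,\sigma)$, where
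$$\sigma=\sum_{i\ge1}\zeta^{(i)}\circ T^{s_i}\pmod2$$
and $\zeta^{(i)}$ is a generator of $\G_{k_i}$ with values $0,1$. By (G), we
can make $p_i=\mu\{\zeta^{(i)}=1\}$ as small as we like by taking $k_i$ large.

Suppose that the first $i-1$ terms are chosen. Let $\sigma'$ be their sum, and
put $\eta'=(\xi,\sigma')$ and $\gamma=1/i$. Choose $k_i$ and $\zeta^{(i)}$ so
that $p_i$ meets the requirements made at the earlier steps, and write
$\G=\G_{k_i}$. Then make the following choices in order.
\begin{itemize}
\item Choose $L$ with $b_L(\eta',\G)<\gamma$.
\item Choose $r$ and a function $\kappa$ of $\zeta^{(i)}_{[-r,r]}$ with
$\D(\kappa,\Law(\xi^L\mid\G))<\gamma$.
\item Choose $r'\ge r$ such that $\sigma'_{[-r,r]}$ equals a function of
$\xi_{[-r',r']}$ with probability at least $1-\gamma$.
\item Choose $n=n_i\in\mathcal N$ larger than $n_{i-1}$, $t_{k_i}$ and
$L/\gamma$. Put $s_i=n+r'$.
\item Require that $p_j\le2^{-j}\gamma/(2r+1)$ for all $j>i$.
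\end{itemize}
The last requirement also makes the sum defining $\sigma$ finite almost
everywhere.

Let $0\le t<n$. With probability at least $1-\gamma$, all terms with $j>i$
vanish at the times $t-s_i+[-r,r]$. In this case $\zeta^{(i)}_{[t-r,t+r]}$ is
the restriction of $\sigma-\sigma'$ to these times. As $t-s_i+r'<0$, it
follows that $\kappa\circ T^t$ equals an $\eta^-$-measurable random measure
with probability at least $1-2\gamma$. Let $\nu$ be the product of these
measures over $t=jL$, as in \eqref{blocks}.

All $\zeta^{(j)}$ with $j\ge i$ are $\G$-measurable. Hence $\eta^-$ is
contained in $\F=(\eta')^-\vee\G$. By \eqref{blocks}, both
$\Law(\xi^n\mid\F)$ and $\Law(\xi^n\mid\G)$ are within $5\gamma$ of $\nu$. Since
$\nu$ is $\eta^-$-measurable, (K1) shows that $\Law(\xi^n\mid\eta^-)$ is also
within $5\gamma$ of $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flex}]
By Lemma~\ref{linear}, choose $t_k$ so that for $n\ge t_k$
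$$V_{\xi|\G_k}(n,c)\ge a_n,\qquad V_{\xi|\G_k}(n,1/k)\le(h(\G_k)+1/k)n.$$
Take $\eta$ from Lemma~\ref{announce}. For large $i$ we have
$$V_\eta(n_i,c/2)\ge V_{\xi|\eta^-}(n_i,c/2)\ge V_{\xi|\G_{k_i}}(n_i,c)
\ge a_{n_i}.$$
Similarly, $V_{\xi|\eta^-}(n_i,\delta)=o(n_i)$ for every $\delta>0$, and
Lemma~\ref{code} with $\F=\eta^-$ gives $V_\eta(n_i,\eps)=o(n_i)$. Put
$\eps_0=c/2$ and discard finitely many $n_i$.
\end{proof}

\subsection{Proof of the implication $3)\Rightarrow1)$}

Fix a finite generator $\xi$ with alphabet $A$, and put $h=h(T)$. By
Lemma~\ref{change}, condition~3) holds for $\xi$. We denote points of the
Pinsker factor by $\pi$, and the distribution of $\xi^N$ given $\pi$ by
$\mu_\pi^N$.

We will measure how far apart two conditional distributions of $\xi^N$ can be
if they have almost full entropy. A model with bounded information allows us
to match a fixed proportion of the $n$-blocks of two such distributions. On
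the remaining blocks we meet the same problem again, and this forces the
distance to be small.

A {\it $\delta$-test} consists of an integer $N\ge1/\delta$ and a random
triple $w=(\pi,\lambda,\lambda')$. Here $\pi$ has the distribution of the
Pinsker factor, and $\lambda,\lambda'$ are measures on $A^N$ with
$$\E(\lambda\mid\pi)=\E(\lambda'\mid\pi)=\mu^N_\pi,\qquad
\E\,\ent(\lambda),\ \E\,\ent(\lambda')\ge(h-\delta)N.$$
Let $\omega(\delta,a)$ be the supremum of $\E(\bar d(\lambda,\lambda')-a)^+$
over all $\delta$-tests, and put
$$\Delta=\min\{a\ge0\colon\lim_{\delta\to0}\omega(\delta,a)=0\}.$$
The minimum exists because $\omega$ is monotone in $\delta$, is $1$-Lipschitz
in $a$, and vanishes at $a=1$. The measures $\Law(\xi^N\mid\xi^-)$ and
$\mu_\pi^N$ form a $1/N$-test, so $\limsup_N b_N(\xi,\Pi)\le\Delta$. By (T),
it suffices to prove that $\Delta=0$. Suppose that $\Delta>4\eps>0$.

\medskip
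{\bf Step 1. The model.}
Let $Y$ be a $(\xi,n,\eps)$-model. For each value $y$ of $Y_0$ we can choose a
word $c(y)$ so that $\E\,d(\xi^n,c(Y_0))<\eps$. Adjoin to $Y_0$ the indicator
of the event $d(\xi^n,c(Y_0))\le2\eps$, and do the same for every $Y_j$. This
increases $\Inf(Y\mid\Pi)$ by at most $\log2$. Let $G$ be the set of states
in which the indicator is $1$.

By 3), there is $K$ such that for arbitrarily large $n$ we obtain a model with
$$\Inf(Y\mid\Pi)\le K-1,\qquad P(Y_0\in G)\ge1/2.$$
Let $p$ be given by Lemma~\ref{match} for this $K$; it does not depend on $n$.
Fix such an $n$ and $Y$. Until the end of Step~4, the symbol $o(\cdot)$ refers
to $\delta\to0$ and is uniform over all $\delta$-tests.

Take a $\delta$-test $w$. Given $w$, sample the word $\xi^N(x)$ from $\lambda$,
and then sample $x$ from $\mu$ conditioned on this word and on $\pi$. The
point $x$ has distribution $\mu$ and lies over $\pi$, and
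\begin{equation}\label{small}
I(x;w\mid\pi)=H(\xi^N\mid\Pi)-\E\,\ent(\lambda)=o(N).
\end{equation}
Let $u$ be an independent uniform element of $\{0,\dots,n-1\}$; this random
shift is needed because $T^n$ may fail to be ergodic. Put
$m=\lfloor N/n\rfloor-1$ and
$$Z_j=\xi^n(T^{u+jn}x),\qquad 0\le j<m.$$
Given $w,x,u$, sample $(Y_0,\dots,Y_{m-1})$ from the conditional distribution
of the model at the point $T^ux$. Let $\tau$ be the distribution of this
vector given $(w,u)$, and let $\nu$ be its distribution given $(\pi,u)$.
Starting from $\lambda'$, define $Z',Y',\tau'$ in the same way, with the same
$u$. The measure $\nu$ is common to the two constructions.

\medskip
{\bf Step 2. Matching.}
We claim that, for a set of $w$ of probability $1-o(1)$, the measures
$\tau,\tau'$ with parameter $u$ satisfy the hypotheses of Lemma~\ref{match}.

In the original model put
$$f_m(x)=\frac1m\,\E\left(\log
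\frac{P(Y_0,\dots,Y_{m-1}\mid\Pi)}{\prod_jP(Y_j\mid\Pi)}\ \Big|\ x\right),$$
where $P(\cdot\mid\Pi)$ is the conditional probability of the observed value.
By the conditional Shannon--McMillan theorem and the ergodic theorem, $f_m$
converges in $L^1$ to a $T^n$-invariant function with integral
$\Inf(Y\mid\Pi)$. As $T$ is ergodic, the mean of $f_m\circ T^u$ over $u$
converges in $L^1$ to the constant $\Inf(Y\mid\Pi)$. Next,
$$\TC(\tau)\le\KL\Big(\tau\,\Big\|\bigotimes\nu_j\Big)
=\KL(\tau\|\nu)+m\,\E(f_m(T^ux)\mid w,u),$$
and $\E\,\KL(\tau\|\nu)=o(m)$ by \eqref{small}. So, with probability $1-o(1)$,
the mean of $\TC(\tau)$ over $u$ is at most $Km$. The same holds for $\tau'$.

Let $F(x)=\Law(Y_0\mid x)$ in the original model. The marginals $\tau_j$ and
$\nu_j$ are the conditional means of $F(T^{u+jn}x)$ given $(w,u)$ and given
$(\pi,u)$. Approximate $F$ in $L^1$ by functions with finitely many values,
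and apply Lemma~\ref{local} with $J=[0,mn)$, using \eqref{small}. We find that
the mean of $\|\tau_j-\nu_j\|$ over $w,u,j$ is $o(1)$, and likewise for
$\tau'$. The mean of $\nu_j(G)$ over $u,j$ is an ergodic average of
$P(Y_0\in G\mid\Pi)$, so it tends in probability to $P(Y_0\in G)\ge1/2$. Since
$$\sum_G\min(\tau_j,\tau_j')\ge\nu_j(G)-\|\tau_j-\nu_j\|-\|\tau'_j-\nu_j\|,$$
the claim follows.

Call these values of $w$ good. Couple $Y$ and $Y'$ by Lemma~\ref{match} for
good $w$, and arbitrarily for the others. Then attach $Z$ and $Z'$ according to
their conditional distributions given $(w,u,Y)$ and $(w,u,Y')$. For the set
$M=\{j\colon Y_j=Y'_j\in G\}$ we have
\begin{equation}\label{matched}
d(Z_j,Z_j')\le4\eps\ \text{ for }j\in M,\qquad
\E(|M|\mid w)\ge pm\ \text{ for good }w.
\end{equation}

\medskip
{\bf Step 3. The remaining blocks.}
Order the indices by listing first $M$ and then its complement, each in
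increasing order. Let $\kappa_j$ be the conditional distribution of $Z_j$
given $w,u,M$ and the blocks of $Z$ which precede $j$ in this order. Define
$\kappa'_j$ in the same way from $Z'$.

Keep $w,u,M$ and the blocks $Z_j,Z_j'$ with $j\in M$, and discard everything
else. Generate the other pairs $(Z_j,Z'_j)$ anew, one after another, from an
optimal coupling of $\kappa_j$ and $\kappa_j'$. This preserves the distribution
of $(w,u,M,Z)$ and that of $(w,u,M,Z')$.

Let $j$ be an independent uniform index. We claim that
$(T^{u+jn}\pi,\kappa_j,\kappa'_j)$ is a $1/n$-test on words of length $n$, if
$\delta$ is small. Indeed,
$\E(\kappa_j\mid\pi,u,j)=\mu^n_{T^{u+jn}\pi}$. The blocks $Z_j$ cover all but
at most $2n$ symbols of $\xi^N$, and $M$ takes at most $2^m$ values. So the
chain rule, applied for each value of $M$, gives
$$\E\,\ent(\kappa_j)=\frac{H(Z\mid w,u,M)}m\ge
\frac{(h-\delta)N-2n\log|A|}m-\log2\ge nh-1.$$
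The same holds for $\kappa'_j$.

\medskip
{\bf Step 4. The contradiction.}
Put $e=\frac1m\sum_j(\bar d(\kappa_j,\kappa_j')-\Delta)^+$. By Step~3,
$\E\,e\le\omega(1/n,\Delta)$. Given $w$, we have coupled $\lambda$ and
$\lambda'$ on all but at most $2n$ positions. By \eqref{matched}, for good $w$,
$$\bar d(\lambda,\lambda')\le
\E\Big(4\eps\frac{|M|}m+\Delta\Big(1-\frac{|M|}m\Big)+e\ \Big|\ w\Big)
+\frac{2n}N\le\Delta'+\E(e\mid w)+\frac{2n}N,$$
where $\Delta'=\Delta-p(\Delta-4\eps)<\Delta$. Hence
$$\lim_{\delta\to0}\omega(\delta,\Delta')\le\omega(1/n,\Delta).$$
The number $\Delta'$ does not depend on $n$, and $n$ can be arbitrarily large.
So the limit on the left is zero, which contradicts the definition of
$\Delta$. Theorem~\ref{main} is proved.

\section{$K$-automorphisms with prescribed secondary entropy}

\subsection{The statement and the construction}

\begin{theorem}\label{values}
Let $\psi(n)$ be a positive nondecreasing subadditive sequence with
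$\psi(n)\to\infty$ and $\psi(n)=o(n)$, and let $0<h<\infty$. There are a
$K$-automorphism $T$ of entropy $h$ and a finite generator $\xi$ of $T$ such
that
$$\Sec_T\asymp V_\xi\asymp\psi.$$
Consequently, $\psi\preceq V_\eta$ for every finite generator $\eta$ of $T$ or
of any extension of $T$.
\end{theorem}

The information $\psi(n)$ will be stored in random periodic words which are
rarely renewed. We pass each word through a chain of polynomial codes with
random keys. The keys make long words invisible locally, which gives the
$K$-property. The codes keep them visible in the Hamming metric.

\medskip
{\bf Scales.}
We have $\psi(k)\le(1+k/n)\psi(n)$, so the least concave majorant of $\psi$,
with $\psi(0)=0$, is at most $2\psi$. We may therefore assume that $\psi$ is
continuous on $[1,\infty)$, that $\psi(1)=1$, and that both $\psi(t)$ and
$t/\psi(t)$ are nondecreasing and unbounded.

We use a discretization familiar from interpolation theory. Put $N_0=1$, and
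let $N_{i+1}$ be the least $t$ for which
$$\psi(t)\ge2\psi(N_i),\qquad t/\psi(t)\ge2N_i/\psi(N_i).$$
Put $b_i=\lfloor\psi(N_i)\rfloor$, $m_i=\lfloor N_i/\psi(N_i)\rfloor$ and
$t_i(n)=\min(b_i,n/m_i)$. Both $b_i$ and $m_i$ at least double at each step.
For $N_k\le n\le N_{k+1}$ we have
\begin{equation}\label{discr}
\sum_it_i(n)\le6\psi(n),\qquad\max(t_k(n),t_{k+1}(n))\ge\psi(n)/4.
\end{equation}
Indeed, $\sum_{i\le k}b_i\le2\psi(n)$ and
$\sum_{i>k}n/m_i\le2n/m_{k+1}\le4\psi(n)$. Further, one of the two
inequalities defining $N_{k+1}$ is an equality. If it is the first, then
$t_k(n)=b_k\ge\psi(n)/4$. If it is the second, then both $n/m_{k+1}$ and
$b_{k+1}$ are at least $\psi(n)/2$.

Choose primes $q_r$ with $q_0>1000$ and $2q_r<q_{r+1}<4q_r$. Choose integers
$M_r$ with $M_0=1$ and
\begin{equation}\label{M}
M_{r+1}\ge2^{r+12}q_rM_r,\qquad\psi(M_{r+1})\ge q_{r+2}.
\end{equation}
The sets $I_r=\{i\colon M_{r+1}\le m_i<M_{r+2}\}$ are finite, and together
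they contain all large $i$.

\medskip
{\bf Clocks.}
A {\it clock} is specified by a finite set of readings, a permutation of this
set, a step $m$ and a rate $\gamma\in(0,1)$. Its state consists of a reading
and a phase in $\{0,\dots,m-1\}$. At each moment the phase increases by $1$
modulo $m$, and when it becomes $0$ the permutation is applied to the reading.
Independently at each moment, with probability $\gamma$, the clock is instead
{\it reset} to a new uniform state. We regard the reset times as part of the
clock. A stationary clock is a mixing Markov chain whose state is uniformly
distributed. Its entropy tends to zero with $\gamma$.

We take the following independent stationary clocks of each level $r\ge0$.
\begin{itemize}
\item One {\it key clock}, with step $M_r$, readings
$(c_r,z_r)\in\mathbb F_{q_r}^2$, and permutation $(c,z)\mapsto(c,z+1)$.
\item For each $i\in I_r$, a {\it memory clock}, with step $m_i$, readings in
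$\{0,1\}^{b_i}$, and the cyclic shift as permutation.
\end{itemize}
A memory clock displays the first bit of its reading. Let $v_r(t)$ be the sum
modulo $2$ of the bits displayed at time $t$ by the memory clocks of level $r$.

The rates are subject to upper bounds only. We require that the rates at level
$r$ are at most $1/M_{r+2}$, that the entropies of all clocks sum to less than
$h$, and that
\begin{equation}\label{rates}
\text{the total entropy of the clocks of level $r$ is at most }
1/N_{i+1}\quad(i\in I_r).
\end{equation}
One more bound will be imposed below.

\medskip
{\bf The coded signal.}
Since $2q_{r+1}\le q_r^2$, we can assign to the elements
$u\in\mathbb F_{q_{r+1}}\times\{0,1\}$ distinct polynomials over
$\mathbb F_{q_r}$ of the form $P_{r,u}(z)=z^4+\alpha z^2+\beta z$. We want
processes $\theta_r(t)\in\mathbb F_{q_r}$ such that
\begin{equation}\label{rec}
\theta_r(t)=c_r(t)+P_{r,u_r(t)}(z_r(t)),\qquad
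u_r(t)=(\theta_{r+1}(t),v_r(t)).
\end{equation}
For each $R$, set $\theta_r\equiv0$ for $r\ge R$ and define the other
$\theta_r$ by \eqref{rec}. Take a weak limit point, as $R\to\infty$, of the
joint distributions of all clocks and all $\theta_r$. It is stationary and
satisfies \eqref{rec}. We call it the {\it full system}.

Two further properties pass to the limit. First, the clocks of levels below
$r$ are independent of the $\sigma$-algebra $\mathcal U_r$ generated by the
clocks and the processes $\theta_s$ of levels $s\ge r$. Second, the reading of
a clock with step $m$ changes at a given moment with probability at most
$2/m$, so
\begin{equation}\label{slow}
P\big(u_r(t+1)\ne u_r(t)\big)\le\sum_{s>r}\frac2{M_s}
+\sum_{m_i\ge M_{r+1}}\frac2{m_i}\le\frac8{M_{r+1}}.
\end{equation}

\medskip
{\bf The record of resets.}
We add a process $\chi$ whose past reveals the states of most clocks. Its
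symbols are $0$, $1$, two brackets, and a blank. Number all clocks by
$j=1,2,\dots$. Encode the states of clock $j$ by binary words of length $e_j$,
where the lengths $e_j$ are distinct.

Each reset of clock $j$ puts a request into a queue of this clock. The
requests are served in order, one symbol at each position left blank by the
clocks $1,\dots,j-1$. Serving a request means writing an opening bracket, the
code of the state of clock $j$ at the moment of this bracket, and a closing
bracket.

The stationary queue is obtained in the usual way \cite{Lo}. The number of
symbols waiting after time $t$ is $\sup_{k\ge0}((e_j+2)R_k-B_k)$, where $R_k$
and $B_k$ count the resets and the available blanks in $(t-k,t]$. By induction,
the available blanks form an ergodic process of positive density. By the
ergodic theorem for $B_k$ and the maximal inequality for $R_k$, the supremum
is zero with probability tending to $1$ as the rate tends to $0$. We choose
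the rates successively so small that
\begin{equation}\label{queue}
P(\text{queue $j$ is nonempty after time $t$})\le2^{-j}
\end{equation}
and the remaining blanks still have positive density.

Let $\chi(t)$ be the symbol written at time $t$, or a blank if there is none.
It depends only on the clocks up to time $t$. While a message of clock $j$ is
open, no later clock can write. So the brackets are properly nested, and each
completed message can be read from the past of $\chi$. The length of the
message identifies its clock. If queue $j$ is empty, then the last message of
clock $j$ was opened no earlier than its last reset, and it determines the
present state of the clock.

Let $T$ be the factor of the full system generated by
$\xi=(\theta_0(0),\chi(0))$.

\subsection{The $K$-property and the entropy}

We show that the tail of $\xi$ is trivial. Take an event which depends on
$\xi_{[0,\ell)}$. By \eqref{rec} and \eqref{slow}, for large $r$ and $k$ it is
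approximated arbitrarily well by an event $E$ which depends only on
$\theta_r(0)$ and on the clocks of levels below $r$ at the times $[-k,\ell)$.

Condition on $\mathcal U_{r+1}$ and on the clocks of levels at most $r$ up to
time $-t$. These data determine $\xi_{(-\infty,-t]}$. As $t\to\infty$, the
conditional distribution of these finitely many clocks on $[-k,\ell)$ tends to
the stationary one. In the stationary distribution, $c_r(0)$ is uniform and
independent of $z_r(0)$ and of the other clocks. Hence $\theta_r(0)$ is uniform
and independent of the lower clocks, whatever the value of $\theta_{r+1}(0)$.
So the conditional probability of $E$ tends to a constant, and $E$ is
independent of the tail of $\xi$. Therefore the tail is trivial, and $T$ is a
$K$-automorphism.

For every $r$, the process $\xi$ is a function of the clocks and of
$\theta_r$. By \eqref{slow} and \eqref{M},
$H(\theta_r(1)\mid\theta_r(0))\to0$. Hence $h(T)<h$. Multiplying $T$ by a
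Bernoulli shift with a finite independent generator, we can make the entropy
equal to $h$. This preserves the $K$-property, does not increase $V_\xi$, and
does not change $\Sec_T$. By Theorem~\ref{inv}, it remains to prove that
$\psi\preceq S_\xi$ and $V_\xi\preceq\psi$.

\subsection{The lower bound}

In this section all Hamming distances are taken over $[0,n)$.

\begin{lemma}\label{robust}
If $n\ge M_{r+1}$, then for any coupling of two copies of the full system,
$$\E\,d(v_r,v_r')\le\E\,d(\theta_0,\theta_0')+1/50.$$
\end{lemma}

\begin{proof}
Let $s\le r$. Cut $[0,n)$ into intervals of length $q_sM_s$ and a shorter
remainder. Call an interval clean if, in both copies, $u_s$ is constant on it
and the key clock of level $s$ is not reset in it. By \eqref{slow}, an
interval fails to be clean with probability at most $18q_sM_s/M_{s+1}$.

Consider a clean interval on which the values $u,u'$ of $u_s,u_s'$ differ.
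Each residue class modulo $M_s$ meets it in times $t_0+kM_s$, $0\le k<q_s$. At
these times
$$\theta_s-\theta_s'=c-c'+P_{s,u}(z+k)-P_{s,u'}(z'+k),$$
where $c,c',z,z'$ do not depend on $k$. The terms $k^4$ cancel. If $z\ne z'$,
the coefficient of $k^3$ is $4(z-z')\ne0$. If $z=z'$, the polynomial is
nonconstant because $u\ne u'$. In both cases it has at most three roots. Hence
$$\E\,d(u_s,u_s')\le\E\,d(\theta_s,\theta_s')+\frac3{q_s}
+\frac{19q_sM_s}{M_{s+1}}.$$
Both $d(\theta_{s+1},\theta'_{s+1})$ and $d(v_s,v_s')$ are at most
$d(u_s,u_s')$. The errors sum over $s$ to at most
$6/q_0+19\cdot2^{-11}<1/50$.
\end{proof}

Let $n$ be large. By \eqref{discr} there is $i$ with $n\le N_{i+1}$ and
$t_i(n)\ge\psi(n)/4\ge1$. This $i$ belongs to some $I_r$, and
$n\ge m_i\ge M_{r+1}$.

Let $Y$ be a $(\xi,n,1/5)$-model. Extend it to the full system, conditionally
independently over $T$, and take two conditionally independent copies of the
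full system given $Y_0$. Let $v,v'$ be their words $(v_r(t))_{0\le t<n}$. By
Lemma~\ref{robust}, $\E\,d(v,v')\le1/4$. By \eqref{factor} applied to the
clocks of level $r$, and by \eqref{rates},
\begin{equation}\label{low}
I(v;v')\le I(v;Y_0)\le\Inf(Y)+1.
\end{equation}

Condition on all clocks other than memory clock $i$, and on the phases and
reset times of clock $i$. The bits of its reading at time $0$, and of its new
readings at the later resets, are still independent and uniform. Each of them
is displayed during a fraction $w_k\le w:=1/b_i+m_i/n$ of the interval $[0,n)$,
and $\sum w_k=1$. So, for a fixed word $y$, the difference $1/2-d(v,y)$ is a
sum of independent random signs with coefficients of modulus at most $w_k/2$.
Therefore
$$\E\exp\big(s(1/2-d(v,y))\big)\le\exp(s^2w/8)\qquad(s>0).$$
The variational inequality for relative entropy gives
$$s/4\le s\,\E\,(1/2-d(v,v'))\le I(v;v')+s^2w/8.$$
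With $s=1/w$ we get $I(v;v')\ge1/(8w)\ge t_i(n)/16$. By \eqref{low},
$$S_\xi(n,1/5)\ge\psi(n)/64-1.$$

\subsection{The upper bound}

Fix $0<\eps<1$. Below $C$ denotes absolute constants, and $C_\eps$ denotes
constants which do not depend on $n$. Choose $J$ such that $2^{-J}<\eps$ and
the clocks with numbers above $J$ write at a given moment with probability
less than $\eps$. Let $r$ be the least index with $M_{r+1}\ge n/\eps$. For
large $n$ the first $J$ clocks have levels below $r-1$, and by \eqref{M}
\begin{equation}\label{q}
q_{r+1}\le\psi(M_r)\le\psi(n/\eps)\le\psi(n)/\eps.
\end{equation}
Call a memory clock slow if $m_i\ge n/\eps$, and fast otherwise. The slow
clocks of levels below $r$ all have level $r-1$. We describe the system at time
$-1$ by two variables, $U$ and $W$.

The variable $U$ consists of $u_r(-1)$, the sum of the bits displayed by the
slow clocks of level $r-1$, and the states of the first $J$ clocks and of
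their queues. The state of a queue includes the unwritten part of its current
message. We replace the queue states by a default value outside a fixed finite
set of probability at least $1-\eps$. Then $U$ takes at most $C_\eps q_{r+1}$
values. By \eqref{slow}, with probability at least $1-C\eps$, the process $u_r$
and the readings of the slow clocks are constant on $[-1,n)$.

The variable $W$ describes the remaining key clocks of levels $s\le r$ and the
remaining fast memory clocks. It contains the readings of these key clocks.
For memory clock $i$ it contains the bits which can be displayed before time
$n$ without a reset; there are at most $t_i(n)+2$ of them. It also contains
the phases of these clocks, rounded as follows.

For a clock with step $m$, round the phase down to a multiple of
$\lceil\alpha m\rceil$. Take $\alpha=2^{-s}\eps$ for the key clock of level $s$,
and $\alpha=\eps^2/t_i(n)$ for memory clock $i$. The rounded phase takes at
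most $1+1/\alpha$ values. The rounded clock lags by less than $\alpha m$, so at
any given time its reading is wrong with probability at most $\alpha$. For
the fast clocks $t_i(n)\ge\eps$, and
$$\sum\frac1{t_i(n)}\le\sum\frac1{b_i}+\sum\frac{m_i}n\le2+\frac2\eps.$$
So the numbers $\alpha$ sum to at most $C\eps$. By \eqref{discr} and \eqref{q},
the logarithm of the number of values of $W$ is at most
$$C_\eps\Big(\sum_{s\le r}\log q_s+\sum_it_i(n)\Big)\le C_\eps\psi(n).$$
By \eqref{queue}, $W$ agrees with probability at least $1-\eps$ with a
$\xi^-$-measurable variable $\widetilde W$ taking values in the same set.

Now run the clocks from the data $(U,\widetilde W)$, using their true resets
and new states in $[0,n)$. Keep $u_r$ and the slow clocks frozen, and let only
the first $J$ clocks write. By \eqref{rec} and the estimates above, we obtain
a word $\tilde\xi$ with $\E\,d(\xi^n,\tilde\xi)\le C\eps$.

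The resets and new states used here are independent of $(\xi^-,U)$. Hence the
distribution of $\tilde\xi$ given $\xi^-$ and $U$ is a measure
$\nu_{U,\widetilde W}$ which depends only on $U$ and $\widetilde W$. Thus
$\Law(\xi^n\mid\xi^-)$ is within $C\eps$ of
$$\Law(\tilde\xi\mid\xi^-)=\sum_aP(U=a\mid\xi^-)\,\nu_{a,\widetilde W}.$$
Round the vector of coefficients to a point of an $\eps$-net of the simplex in
total variation. The logarithm of the size of this net is at most
$C_\eps q_{r+1}\le C_\eps\psi(n)$. We get a random measure which is within
$C\eps$ of $\Law(\xi^n\mid\xi^-)$ and takes at most $\exp(C_\eps\psi(n))$
values. So $V_\xi\preceq\psi$, and Theorem~\ref{values} is proved.

\subsection{Further remarks}

\subsubsection{Factors and products}

Let $T_\psi$ be the automorphism from Theorem~\ref{values}. If $\psi$ is not
$O(\psi')$, then by Theorem~\ref{inv} $T_\psi$ is not a factor of the product
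of a Bernoulli shift with any finite Cartesian power of $T_{\psi'}$. For
$\psi(n)=n^\alpha$, $0<\alpha<1$, the exponent is a numerical invariant which
takes all these values on the $K$-automorphisms of each finite positive
entropy. By Proposition~\ref{flex}, every $T_\psi$ also has a generator whose
secondary entropy exceeds $n/\log n$ infinitely often. So even the exponent of
growth of $V_\xi$ depends on the generator.

\subsubsection{Open questions}

For automorphisms with the strong Pinsker property, and for the automorphisms
$T_\psi$, the inequality $\Sec_T\preceq V_\xi$ is an equivalence for a suitable
generator. We do not know for which other automorphisms this is true.

Theorem~\ref{values} realizes all unbounded sublinear growth rates that are
nondecreasing and subadditive. We have not described which non-monotone
classes $\Sec_T$ can occur, and we have not determined the relation between
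$\Sec_T$ and the covering invariant of \cite{A1}.

\end{document}
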